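\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frq}{\mathfrak q}
\newcommand{\fraM}{\mathfrak M}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{The optimal lower bound on multiplicities of Buchsbaum rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
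We find the least multiplicity of a Buchsbaum local ring with given
dimension $d$, codimension $c$, initial degree $q$ and lengths of local
cohomology, and show that every larger value occurs when $c\ge2$. This
sharpens a bound of Goto and Yoshida. We then extend their
characterization of minimal multiplicity from homogeneous algebras to
local rings, answering two of their questions. Finally, contrary to
their conjecture, we construct homogeneous domains with minimal
multiplicity over every algebraically closed field, for all $d\ge2$ and
$q\ge3$ with $q\ne d+1$.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to decide exactly which multiplicities a
Buchsbaum ring can have once its other basic invariants are fixed. We
begin with the background.

Let $(A,\frm)$ be a Buchsbaum local ring of dimension $d\ge1$ and
codimension $c\ge1$. Let $q$ be the initial degree of $G=\gr_\frm(A)$,
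and put $h^i=l_A(H^i_\frm(A))$. In 1982, Goto \cite{Go2} proved that $G$
is Buchsbaum if $A$ has maximal embedding dimension. In 1983, he
\cite{Go3} proved that $e(A)\ge1+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i$.
Following work of Terai and Yoshida \cite{TY} on Stanley--Reisner rings,
Goto and Yoshida \cite{GY} improved this in 2006 to
\begin{equation}\label{eq:GY}
 e(A)\ge\binom{c+q-2}{q-2}+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i .
\end{equation}
They proved \eqref{eq:GY} for homogeneous algebras and stated it for
local rings. In the homogeneous case they characterized the rings
attaining equality, which are said to have \emph{minimal multiplicity of
degree $q$}. Among later results, the closest to ours are the
inequalities of Novik and Swartz \cite{NS} for face numbers of Buchsbaum
complexes; see also \cite{MNY}.

The paper is arranged as follows. Section 2 collects the known results
that we use. In Section 3 we find the exact term missing from
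\eqref{eq:GY}. Put
\[
 \sigma=\sigma(A)=\sum_{i=0}^{d-1}\binom di h^i,\qquad
 N=\binom{c+q-2}{q-1}.
\]
For $c\ge2$, list the monomials in $Y_1,\dots,Y_{c-1}$ that are not
divisible by $Y_1^q$ as $v_1<v_2<\cdots$, in the degree lexicographic
order with $Y_1>\dots>Y_{c-1}$. Let $\varepsilon_j$ be the exponent of
$Y_{c-1}$ in $v_j$. Set
\[
 \theta(c,q,\sigma)=
 \begin{cases}
  N-\sigma&\text{if }\sigma\le N,\\
  \varepsilon_{N+1}+\dots+\varepsilon_\sigma&\text{if $\sigma>N$ and $c\ge3$.}
 \end{cases}
\]

\medskip\noindent
{\bf Theorem \ref{Bound} (Optimal lower bound).}
{\it If $c\le2$, then $\sigma\le N$. In every codimension,
\[
 e(A)\ge\binom{c+q-2}{q-2}+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i
 +\theta(c,q,\sigma).
\]
For $c\ge2$ these are the only restrictions on
$(d,c,q,h^0,\dots,h^{d-1},e(A))$.}
\medskip

The term $\theta$ is positive unless $\sigma=N$. The inequality for
$\sigma\le N$ is elementary; the content lies in the range $\sigma>N$
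and in the converse. For fixed $c\ge3$ and $q$, the term $\theta$ grows
like $\sigma^{(c-1)/(c-2)}$, whereas \eqref{eq:GY} is linear in the
$h^i$. We also describe all Hilbert functions of Artinian reductions of
Buchsbaum homogeneous algebras with prescribed local cohomology
(Theorem \ref{Graded}).

In Section 4 we remove the word ``homogeneous'' from the main theorem of
\cite{GY}. The ideal $\Sigma(Q)$ is recalled in Section 2.

\medskip\noindent
{\bf Theorem \ref{Char} (Characterization).}
{\it Let $Q$ be a minimal reduction of $\frm$. The following are
equivalent: $(1)$ equality holds in \eqref{eq:GY};
$(2)$ $\Sigma(Q)=\frm^{q-1}+Q$;
$(3)$ $G$ is Buchsbaum with minimal multiplicity of degree $q$;
$(4)$ $a(G)=q-d-2$;
$(5)$ $\sigma=\binom{\reg G+c-1}{c-1}$.}
\medskip

The key step is that $G$ is Buchsbaum whenever $\frm^q\subseteq Q$. This
answers \cite[Question 3.5]{GY}, in any characteristic. Condition (5) no
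longer assumes a linear resolution, which answers the question in
\cite[Remark 4.9]{GY}.

In Section 5 we turn to \cite[Conjecture 5.16]{GY}, which predicts that
no homogeneous domain over an algebraically closed field has minimal
multiplicity of degree $q\ge2$. We show that it fails for every $q\ge3$
and in every dimension $d\ge2$. In fact we construct such domains for
all these pairs $(d,q)$ except those with $q=d+1\ge4$, which we leave
open.

\section{Preliminaries}

Throughout, $(A,\frm,k)$ is a Buchsbaum local ring with $k$ infinite,
and $d\ge1$, $c\ge1$, $q\ge2$, $G$, $h^i$, $\sigma$, $N$ are as above. A
homogeneous algebra is included by localizing at its graded maximal
ideal $\fraM$; in that case $G$ is the algebra itself. We put
\[
 b=\binom{c+q-2}{q-2},\qquad I(A)=\sum_{i=0}^{d-1}\binom{d-1}{i}h^i .
\]
Then $b+N=\binom{c+q-1}{c}$ and
$\sigma-I(A)=\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i$.

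For a parameter ideal $Q=(a_1,\dots,a_d)$ we have
$l(A/Q)=e_Q(A)+I(A)$, and $a_1,\dots,a_d$ is a $d$-sequence \cite{SV}.
Put $\Sigma(Q)=Q+\sum_i(a_1,\dots,\widehat{a_i},\dots,a_d):a_i$.

\begin{thm}[Goto \cite{Go3}; see also {\cite[Theorem 2.3]{MNY}, \cite[\S3]{MQ}}]
\label{Goto}
We have $\frm\Sigma(Q)\subseteq Q$ and $l(\Sigma(Q)/Q)=\sigma$. The ideal
$\Sigma(Q)$ is the kernel of the natural map
$A\to A/Q\to H^d_\frm(A)$. If $A$ is homogeneous and the $a_i$ are
linear, then
$\Sigma(Q)/Q\cong\bigoplus_{i<d}H^i_\fraM(A)(-i)^{\binom di}$.
\end{thm}

\begin{thm}[{\cite[Chapter I, \S2]{SV}}]\label{Crit}
A local ring $(A',\frm')$ of dimension $d$ is Buchsbaum if and only if
the maps $H^i(\frm';A')\to H^i_{\frm'}(A')$ from Koszul cohomology are
surjective for $i<d$. This holds if $H^i_{\frm'}(A')\ne0$ for just one
$i<d$ and that module is killed by $\frm'$.
\end{thm}

\begin{thm}[Yamagishi \cite{Ya}; see {\cite[Theorem 1.2]{Sa}}]\label{Yam}
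Let $Q=(a_1,\dots,a_d)$ be a reduction of an $\frm$-primary ideal
$\mathfrak a$, and put $Q'=(a_1^2,\dots,a_d^2)$. Then
$\gr_{\mathfrak a}(A)$ is Buchsbaum, with local cohomology modules of
lengths $h^0,\dots,h^{d-1}$, if and only if
$Q'\cap\mathfrak a^n=Q'\mathfrak a^{n-2}$ for all $n\ge3$.
\end{thm}

The first condition holds for $\mathfrak a=Q$ by \cite{Go3} (see also
\cite[\S5]{Tr}). Hence
\begin{equation}\label{eq:usd}
 Q'\cap Q^s=Q'Q^{s-2}\qquad(s\ge2).
\end{equation}

\begin{thm}[\cite{EG}, {\cite[Theorems 2.5 and 4.1]{GY}}]\label{Hom}
Let $A$ be homogeneous and let $Q$ be generated by a linear system of
parameters. Then $A$ has $q$-linear resolution if and only if
$\fraM^q=Q\fraM^{q-1}$. If $A$ has minimal multiplicity of degree $q$,
then it has $q$-linear resolution, $\sigma=N$ and $a(A)=q-d-2$.
\end{thm}

From now on $Q=(a_1,\dots,a_d)$ is a minimal reduction of $\frm$. After
completing, we write $A=S/I$, where $(S,\frn)$ is regular of dimension
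$c+d$ and $I\subseteq\frn^q$. Lifts $x_1,\dots,x_d$ of the $a_i$ are part
of a regular system of parameters of $S$. Thus $B=A/Q$ is a quotient of
a regular local ring of dimension $c$ by an ideal of order at least $q$.
For general $Q$ the order is exactly $q$, since a nonzero form of degree
$q$ does not vanish on a general $c$-dimensional subspace. In
particular,
\begin{equation}\label{eq:len}
 l(B)=e(A)+I(A)\ge b+N,\quad\text{with equality if and only if }
 \frm^q\subseteq Q .
\end{equation}
Note that \eqref{eq:GY} is the inequality $l(B)\ge b+\sigma$.

\section{Lower bound on multiplicities}

The first main result is the following.

\begin{thm}\label{Bound}
\begin{enumerate}
\item If $c\le2$, then $\sigma\le N$.
\item We have
\[
 e(A)\ge b+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i+\theta(c,q,\sigma),
\]
and equality always holds when $c=1$.
\item Let $d,c\ge1$, $q\ge2$, $h^0,\dots,h^{d-1}\ge0$ and $e$ be integers
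satisfying $(1)$ and $(2)$, with equality if $c=1$. Then for every
infinite field $k$ there is a Buchsbaum local $k$-algebra with exactly
these invariants.
\end{enumerate}
\end{thm}

We need two lemmas. The first belongs to the theory of maximal Betti
numbers for given multiplicity \cite{ERV,Va,CM}. We include a short
proof of the form required here.

Let $c\ge2$. Call a finite set $O$ of monomials in $Y_1,\dots,Y_c$
\emph{stable} if it is closed under taking divisors and under replacing
a factor $Y_i$ by $Y_j$ with $j>i$. Let $O'$ be the set of members of
$O$ not divisible by $Y_c$, and put $O:Y_c^a=\{u\mid uY_c^a\in O\}$. Let
$B_O$ be the monomial quotient of $k[Y_1,\dots,Y_c]$ with basis $O$. Its
socle is spanned by the $u\in O$ with $uY_c\notin O$, so
\begin{equation}\label{eq:soc}
 \dim_k\Soc B_O=|O|-|O:Y_c|=|O'| .
\end{equation}
List the monomials in $Y_1,\dots,Y_c$ not divisible by $Y_1^q$ as
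$u_1<u_2<\cdots$ in the degree lexicographic order. The initial segments
$O_\ell=\{u_1,\dots,u_\ell\}$ are stable. Finally, put
$\gamma(p)=\sum_{j\le p}(1+\varepsilon_j)$ whenever $v_p$ exists.

\begin{lemma}\label{Comb}
\begin{enumerate}
\item $v_p=u_{\gamma(p)}$. In particular, $\gamma(N)=b+N$.
\item If $O$ is stable, $Y_1^q\notin O$ and $|O'|=p$, then
$|O|\ge\gamma(p)$. Equivalently, among such sets of a given size, the
initial segment maximizes $|O'|$ and minimizes $|O:Y_c|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=Y_{c-1}$. For a monomial $v$ in $Y_1,\dots,Y_{c-1}$, let
$\varepsilon(v)$ be the exponent of $Y$ in $v$. The \emph{block} of $v$
consists of the monomials $v(Y_c/Y)^a$ with $0\le a\le\varepsilon(v)$.
The blocks of $v_1,v_2,\dots$ are consecutive intervals of the list
$(u_j)$, starting at $u_1$, and the $p$th ends at $v_p$. The first $N$
blocks consist of all monomials of degree less than $q$. This proves (1).

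We prove (2) by induction on $c$. A stable set $O$ contains the block of
each $v\in O'$, and these blocks are disjoint. Hence
\[
 |O|\ge\sum_{v\in O'}(1+\varepsilon(v))=\sum_{a\ge0}|O':Y^a| .
\]
For $P=\{v_1,\dots,v_p\}$ we have $\gamma(p)=\sum_{a\ge0}|P:Y^a|$. So it
suffices to show that $|O':Y^a|\ge|P:Y^a|$ for all $a$. If $c=2$, then
$O'=P$. Let $c\ge3$, and suppose that the inequality holds for some $a$,
as it does for $a=0$. The set $O':Y^a$ is stable in $c-1$ variables and
avoids $Y_1^q$, and $P:Y^a$ is an initial segment of $(v_j)$. The
initial segment $\widetilde P$ of size $|O':Y^a|$ therefore contains
$P:Y^a$. By the case of $c-1$ variables,
\[
 |O':Y^{a+1}|\ge|\widetilde P:Y|\ge|P:Y^{a+1}| . \qedhere
\]
\end{proof}

The second lemma shows that a large enough socle is all that an Artinian
ring needs in order to be the reduction of a Buchsbaum ring. It adapts
Goto's use of syzygy modules and idealization in \cite{Go1}. Let
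$R=k[X_1,\dots,X_d]$, and for $0\le i<d$ let $E_i$ be the $i$th syzygy
module of $E_0=k$. It has $\binom di$ minimal generators, of degree $i$.
Its only nonzero local cohomology module below $d$ is $H^i(E_i)=k$, in
degree $0$. Dimension shifting shows that $H^i(X;E_i)\to H^i(E_i)$ is
bijective.

\begin{lemma}\label{Real}
Let $B=k[Y_1,\dots,Y_c]/J$, where $J$ is $(Y)$-primary of order $q\ge2$.
Let $V\subseteq\Soc B$ be a subspace of dimension $\sum_{i<d}\binom dih^i$.
Then there is a Buchsbaum local $k$-algebra $A$ with invariants
$d,c,q,h^0,\dots,h^{d-1}$, and a minimal reduction $Q$ such that
$A/Q\cong B$.
\end{lemma}

\begin{proof}
Put $M=\bigoplus_iE_i^{h^i}$. Choose a surjection $R\otimes_kV\to M$ with
kernel $K\subseteq(X)R\otimes V$. Since $(Y)V=0$, the module $K$ is an
ideal of $R\otimes B$. Put $A_0=(R\otimes B)/K$, and let $A$ be its
localization at $(X,Y)$. There is an exact sequence
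\[
 0\to M\to A_0\to R\otimes(B/V)\to0
\]
whose last term is a nonzero free $R$-module. So $\dim A=d$, and
$M\to A_0$ induces isomorphisms on $i$th local cohomology for $i<d$.

As $(Y)M=0$, the map $H^i(X,Y;M)\to H^i(X;M)$ is surjective. Hence
$H^i(X,Y;M)$ surjects onto $H^i(M)$ for $i<d$. By naturality the same
holds for $A$, and $A$ is Buchsbaum by Theorem \ref{Crit}.

The $Y_j$ are nilpotent, so $Q=(X)A$ is a minimal reduction, and
$A/Q\cong B$. The preimage $J'$ of $V$ satisfies $(Y)J'\subseteq J$, so
it has order at least $q-1$. The defining ideal of $A_0$ lies between
$(J)$ and $(J)+(X)J'$. Its order is therefore $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bound}]
Take $Q$ general and put $B=A/Q$. The inequality in (2) says that
$l(B)\ge b+\sigma+\theta$. By Theorem \ref{Goto},
$\sigma\le\dim_k\Soc B$.

If $c=1$, then $l(B)=q=b+N$ and $\sigma\le1=N$. This gives (1) and (2),
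and (3) follows from Lemma \ref{Real} with $B=k[Y]/(Y^q)$.

Let $c\ge2$. By Lemma \ref{Comb}(1),
$b+\sigma+\theta=\gamma(\max\{\sigma,N\})$. Let $O$ be the set of
standard monomials of the lex-segment ideal whose quotient has the
Hilbert function of $\gr B$. Then $O$ is stable, $|O|=l(B)$, and
$Y_1^q\notin O$ because $\indeg\gr B=q$. Initial forms of socle elements
lie in the socle, and lex-segment ideals have the largest Betti numbers
for their Hilbert function \cite{Bi,Hu,Pa}. Thus
\begin{equation}\label{eq:lex}
 \sigma\le\dim_k\Soc B\le\dim_k\Soc\gr B\le\dim_k\Soc B_O=|O'| .
\end{equation}
For $c=2$ we have $|O'|\le q=N$, which proves (1). Lemma \ref{Comb}(2)
gives $l(B)\ge\gamma(\sigma)$, and \eqref{eq:len} gives
$l(B)\ge\gamma(N)$. This proves (2).

For (3), put $\ell=e+\sum_i\binom{d-1}ih^i$, so that
$\ell\ge\gamma(\max\{\sigma,N\})$. By Lemma \ref{Comb}(1) and
\eqref{eq:soc}, the algebra $B_{O_\ell}$ has initial degree $q$ and a
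socle of dimension at least $\sigma$. Lemma \ref{Real} provides $A$, and
$e(A)=\ell-I(A)=e$.
\end{proof}

For space curves, part (1) is Amasaki's inequality $q\ge2h^1$ \cite{Am}.

Homogeneous algebras obey further restrictions, which we can also
determine. Let $n^{\langle j\rangle}$ denote Macaulay's upper bound. The
necessity below is the argument of Novik and Swartz \cite[\S4]{NS}; the
point is that it is also sufficient.

\begin{thm}\label{Graded}
Let $\beta_{ij}$ $(0\le i<d,\ j\in\mathbb Z)$ and $H_j$ $(j\ge0)$ be
nonnegative integers, almost all zero, with $H_0=1$ and $H_1\ge1$. Put
$s_j=\sum_i\binom di\beta_{ij}$. The following are equivalent.
\begin{enumerate}
\item Some $d$-dimensional Buchsbaum homogeneous $k$-algebra $A$ has
$\dim_k[H^i_\fraM(A)]_{j-i}=\beta_{ij}$ and $\dim_k[A/Q]_j=H_j$, where
$Q$ is generated by a linear system of parameters.
\item $s_j=0$ for $j\le0$, while $s_j\le H_j$ and
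$H_{j+1}\le(H_j-s_j)^{\langle j\rangle}$ for $j\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorem \ref{Goto}, $[\Sigma(Q)/Q]_j$ is an
$s_j$-dimensional subspace of $\Soc(A/Q)$. It is zero for $j\le0$, since
$H_1\ge1$. For $j\ge1$, apply Macaulay's theorem to the quotient of
$A/Q$ by this subspace.

Assume (2). Let $J$ be the lex-segment ideal such that $B=k[Y]/J$ has
Hilbert function $(H_j)$. Let $V_j$ be spanned by the $s_j$ largest
standard monomials of degree $j$. The lex segment $J_j\oplus V_j$
generates in degree $j+1$ a lex segment of codimension
$(H_j-s_j)^{\langle j\rangle}\ge H_{j+1}$. So $V=\bigoplus V_j$ lies in
$\Soc B$. In the proof of Lemma \ref{Real}, take
$M=\bigoplus E_i(i-j)^{\beta_{ij}}$ and a graded surjection
$R\otimes V\to M$. Then $A_0$ is as required.
\end{proof}

In particular, homogeneous algebras attain the bound of Theorem
\ref{Bound} whenever $\sigma\le N$: take $B=k[Y]/(Y)^q$. For $\sigma>N$,
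Theorem \ref{Graded} reduces the homogeneous minimum to a finite
computation. It can exceed the local one.

\begin{exam}
Let $c=3$ and $q=2$. Then $(\varepsilon_j)=(0,1,0,2,1,3,2,\dots)$, and
for $\sigma\ge3$ the optimal bound reads
$e(A)+I(A)\ge\lceil(\sigma+1)^2/4\rceil$. Suppose also that $d=2$,
$h^0=0$ and $h^1=h\ge2$. Then the least multiplicity is $h^2+1$, while
\eqref{eq:GY} gives only $h+1$.

For $h=2$ the minimum $5$ is not attained by a homogeneous algebra.
Indeed, the $s_j$ are even with sum $4$. If $s_1=2$, then $H_j\le1$ for
all $j\ge2$, which is impossible. So $s_1=0$, whence $\sum H_j\ge8$ and
$e(A)\ge6$.
\end{exam}

\section{Characterization}

We first describe the rings attaining the bound of Theorem \ref{Bound}
in the whole range $\sigma\le N$. For $q=2$ this is Goto's theorem
\cite{Go2}.

\begin{thm}\label{Cone}
The following are equivalent.
\begin{enumerate}
\item $e(A)=\binom{c+q-1}{c}-I(A)$.
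\item $\frm^q\subseteq Q$.
\item $\frm^q=Q\frm^{q-1}$.
\item $G$ is Buchsbaum and has $q$-linear resolution.
\end{enumerate}
In this case $l(H^i_\fraM(G))=h^i$ for all $i<d$.
\end{thm}

\begin{proof}
The equivalence $(1)\Leftrightarrow(2)$ is \eqref{eq:len}, and
$(3)\Rightarrow(2)$ is clear. The implication $(4)\Rightarrow(3)$
follows from Theorem \ref{Hom} and Nakayama's lemma.

Put $\frq=(x_1,\dots,x_d)S$ and $\frq'=(x_1^2,\dots,x_d^2)S$. The initial
forms of the $x_i$ are a regular sequence in $\gr_\frn(S)$. Hence
$\frq\cap\frn^n=\frq\frn^{n-1}$ and $\frq'\cap\frn^n=\frq'\frn^{n-2}$ for
$n\ge2$.

$(2)\Rightarrow(3)$: We have $I\subseteq\frn^q\subseteq\frq+I$, so
$\frn^q=(\frq\cap\frn^q)+I=\frq\frn^{q-1}+I$.

$(3)\Rightarrow(4)$: We first claim that
\begin{equation}\label{eq:lin}
 I\cap\frq^s\subseteq I\frq^{s-1}\qquad(s\ge1).
\end{equation}
Write an element of the left side as $F(x)$, where
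$F\in S[X_1,\dots,X_d]$ is a form of degree $s$. The image of $F$ in
$A[X]$ is a relation on $a_1,\dots,a_d$. An ideal generated by a
$d$-sequence is of linear type \cite{Hun}. So $F=\sum_jL_jF_j+F_0$, where
the $L_j$ are linear forms with $L_j(x)\in I$, the $F_j$ are forms of
degree $s-1$, and $F_0$ is a form of degree $s$ with coefficients in $I$.
Evaluating at $x$ gives \eqref{eq:lin}.

Next we check the condition of Theorem \ref{Yam} for $\mathfrak a=\frm$.
Let $z\in Q'\cap\frm^n$ with $n\ge3$. It suffices to find a lift of $z$
in $\frq'\cap\frn^n$. If $n\le q$, any lift in $\frq'$ will do, because
$I\subseteq\frn^n$. Otherwise write $n=q-1+s$ with $s\ge2$. By (3),
$z\in Q^s\frm^{q-1}$. By \eqref{eq:usd}, $z\in Q'Q^{s-2}$. Choose lifts
$z_1\in\frq^s\frn^{q-1}$ and $z_2\in\frq'\frq^{s-2}$. By \eqref{eq:lin},
\[
 z_1-z_2\in I\cap\frq^s\subseteq I\frq^{s-1}\subseteq\frn^n .
\]
Thus $z_2\in\frq'\cap\frn^n$, as required.

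Therefore $G$ is Buchsbaum and $l(H^i_\fraM(G))=h^i$ for $i<d$. It has
$q$-linear resolution by (3) and Theorem \ref{Hom}.
\end{proof}

Either hypothesis of \cite[Question 3.5]{GY} gives $I\subseteq\frn^q$ and
$\frm^q\subseteq Q$, which force the initial degree to be $q$. So the
answer to that question is yes. We come to the second main result.

\begin{thm}\label{Char}
We have $\sigma\le\binom{\reg G+c-1}{c-1}$ and $a(G)\ge q-d-2$, and the
following are equivalent.
\begin{enumerate}
\item $e(A)=\binom{c+q-2}{q-2}+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i$.
\item $\Sigma(Q)=\frm^{q-1}+Q$.
\item $G$ is Buchsbaum with minimal multiplicity of degree $q$.
\item $a(G)=q-d-2$.
\item $\sigma=\binom{\reg G+c-1}{c-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)$: We have
$\Sigma(Q)\subseteq Q:\frm\subseteq\frm^{q-1}+Q$. The outer ideals have
colengths $l(B)-\sigma$ and $b$, and (1) says that these are equal.

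$(1),(2)\Rightarrow(3)$: We have $\frm^q\subseteq\frm\Sigma(Q)+Q=Q$. By
Theorem \ref{Cone}, $G$ is Buchsbaum with the same invariants as $A$.

$(3)\Rightarrow(4),(5)$: Apply Theorem \ref{Hom} to $G$. It gives (4),
$\reg G=q-1$ and $\sigma(G)=N$. By Theorem \ref{Cone},
$\sigma(A)=\sigma(G)$.

Put $r=\reg G\ge q-1$. The quotient of $G$ by a linear system of
parameters vanishes above degree $r$, so $\frm^{r+1}=Q\frm^r$.

Next we show that $a(G)\le q-d-2$ implies (2). This proves both
$(4)\Rightarrow(2)$ and the inequality for $a(G)$. Let
$F^j\subseteq H^d_\frm(A)=\varinjlim A/(a_1^n,\dots,a_d^n)$ be the union
over $n$ of the images of $\frm^{nd+j}$. If $j\ge r$, then
$\frm^{nd+j}\subseteq Q^{nd}\subseteq(a_1^n,\dots,a_d^n)$, so $F^j=0$.
Suppose that $[H^d_\fraM(G)]_j=0$, and let $u\in\frm^{nd+j}$. Then for
some $n'\ge n$,
\[
 (a_1\cdots a_d)^{n'-n}u\in(a_1^{n'},\dots,a_d^{n'})+\frm^{n'd+j+1}.
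\]
Thus $F^j=F^{j+1}$. It follows that $F^{q-1-d}=0$. Taking $n=1$ and using
Theorem \ref{Goto}, we get $\frm^{q-1}\subseteq\Sigma(Q)$.

It remains to prove the inequality for $\sigma$ and $(5)\Rightarrow(1)$.
Neither involves $Q$, so we take $Q$ general. If $c=1$, then $\sigma\le1$
and $l(B)=b+1$, and both are clear. Let $c\ge2$. The set $O'$ in
\eqref{eq:lex} consists of monomials of degree at most $r$ in $c-1$
variables, and it omits $Y_1^q$. So $\sigma\le\binom{r+c-1}{c-1}$, and
equality forces $r=q-1$. In that case $\sigma=N$ and $\frm^q\subseteq Q$.
By \eqref{eq:len}, $l(B)=b+\sigma$, which is (1).
\end{proof}

For homogeneous algebras, the inequality for $\sigma$ is due to Kamoi and
Vogel; see \cite[Remark 4.9]{GY}. The question raised there is settled
as follows.

\begin{cor}
A Buchsbaum homogeneous algebra with $\sigma=\binom{\reg A+c-1}{c-1}$ has
linear resolution and minimal multiplicity.
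\end{cor}

\section{Examples}

The rings of Lemma \ref{Real} have nilpotents. In this section $k$ is
algebraically closed, of any characteristic, and we look for homogeneous
domains with minimal multiplicity. There are none for $d=1$, and none for
$q=2$ by \cite[Proposition 5.15]{GY}.

\begin{thm}\label{Domain}
Let $d\ge2$ and $q\ge3$. Suppose that $q\ne d+1$ or $(d,q)=(2,3)$. Then
there is a $d$-dimensional Buchsbaum homogeneous domain over $k$ with
minimal multiplicity of degree $q$.
\end{thm}

The bare failure of \cite[Conjecture 5.16]{GY} can already be read off
classical varieties of codimension two. An example is the quintic
elliptic scroll in $\PP^4$, with $d=q=3$, $h^2=1$ and $e=5$; compare
Chang's classification \cite{Ch}. In codimension two, however,
$q=\sigma$ must be a sum of numbers $\binom di$ with $0<i<d$. So most
pairs $(d,q)$ with $q<d$ or $d$ prime need other constructions.

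\subsection{Rational curves}
Let $P_j\subseteq k[\tau]$ be the space of polynomials of degree at most
$j$. The next lemma is a case of the maximal rank theorem of Hirschowitz
\cite{Hi} and Ballico--Ellia \cite{BE}. We prove it by their method of
degeneration, to make clear that the characteristic plays no role.

\begin{lemma}\label{Max}
Fix $t\ge1$. Let $c$ be a large multiple of $(t!)^2$, and define $\delta$
by $t\delta+1=\binom{c+t}{t}$. Then there is a subspace
$W\subseteq P_\delta$ of dimension $c+1$ such that
$\Sym^tW\to P_{t\delta}$ is bijective.
\end{lemma}

\begin{proof}
Call $(c,t,\delta)$ \emph{good} if, for a general morphism
$\PP^1\to\PP^c$ of degree $\delta\ge0$, the map
$H^0(\cO_{\PP^c}(t))\to H^0(\cO_{\PP^1}(t\delta))$ is surjective. Let
$c,t\ge2$. We claim that $(c,t,\delta'+\delta'')$ is good if
$(c-1,t,\delta')$ and $(c,t-1,\delta'')$ are good, $\delta''\ge1$, and
$t\delta'+\delta''\le\binom{c-1+t}{t}$.

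Fix a hyperplane $H$. By interpolation, a general map
$C''=\PP^1\to\PP^c$ of degree $\delta''$ meets $H$ in $\delta''$ general
points. Attach at one of them a general map $C'=\PP^1\to H$ of degree
$\delta'$. Let $L$ be the pullback of $\cO(1)$ to the nodal curve
$C'\cup C''$. The equation of $H$ gives an exact sequence
\[
 0\to\cO_{C''}((t-1)\delta'')\to L^t\to
 \cO_{C'}(t\delta')\oplus k^{\delta''-1}\to0 .
\]
Forms of degree $t-1$ give all sections on the left. Forms of degree $t$
on $H$ give all sections on the right, since the remaining points are
general and the numerical condition holds. So forms of degree $t$ give
all of $H^0(L^t)$. As $H^1(L)=H^1(L^t)=0$, the morphism and this
surjectivity persist when the node is smoothed. This proves the claim.

Let $\delta_t(c)$ be the largest integer such that $(c,t,\delta)$ is good
for all $\delta\le\delta_t(c)$. Put
$\Delta_t(c)=\binom{c+t}t-1-t\delta_t(c)\ge0$. Then $\Delta_1=0$. For
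$c\ge t\ge2$ the claim gives
\[
 \delta_t(c)\ge\delta_{t-1}(c)+\min\Bigl\{\delta_t(c-1),\
 \Bigl\lfloor\tfrac1t\Bigl(\tbinom{c-1+t}{t}-\delta_{t-1}(c)\Bigr)
 \Bigr\rfloor\Bigr\},
\]
and hence
\[
 \Delta_t(c)\le\Delta_{t-1}(c)+
 \max\{\Delta_t(c-1)+1-\delta_{t-1}(c),\ t-1\}.
\]
If $\Delta_{t-1}$ is bounded, then $\delta_{t-1}(c)\to\infty$, and so
$\Delta_t$ is bounded. By induction every $\Delta_t$ is bounded, and
$\Delta_t(c)\le\Delta_{t-1}(c)+t-1$ for large $c$. If $(t!)^2$ divides
$c$, then $j$ divides $\Delta_j(c)$ for all $j\le t$. For large such $c$
we obtain $\Delta_1(c)=\dots=\Delta_t(c)=0$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Domain} for $(d,q)=(2,3)$]
Take $W$ as in Lemma \ref{Max} with $t=2$, and put $A=k[zW]$ for a new
variable $z$. Since $W$ has no base points on $\PP^1$, we have
$A_j=z^jP_{j\delta}$ for $j\ge2$. So $H^1_\fraM(A)$ is concentrated in
degree $1$, and $A$ is Buchsbaum. Moreover $\indeg A\ge3$ and $a(A)=-1$.
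By Theorem \ref{Char}, $\indeg A=3$ and $A$ has minimal multiplicity.
\end{proof}

\subsection{The case $q\ge d+2$}
Here we use a divisor in a cone over one of the above curves.

\begin{proof}[Proof of Theorem \ref{Domain} for $q\ge d+2$]
Put $t=q-1>d$. Let $c$ be a large multiple of $d\,(t!)^2$, and take
$\delta$ and $W$ from Lemma \ref{Max}. Put $h=N/d\in\mathbb Z$ and
$e=b+(d-1)h$, so that $t\delta+1=b+dh=e+h$. Since $b/N=t/c$, the ratio
$\delta/h$ tends to $d/t<1$. So we may assume that $\delta\le h$. Choose a
basis $w,w_1,\dots,w_c$ of $W$ with $\deg w=\delta$.

We claim that general $f_1,\dots,f_{d-1}\in P_{e-\delta}$ and $g\in P_e$
satisfy
\begin{equation}\label{eq:dec}
 P_{t\delta}=wW^{t-1}\oplus gP_{h-1}\oplus
 \bigoplus_{i=1}^{d-1}wf_iP_{h-1}.
\end{equation}
The dimensions agree and the condition is open, so one example suffices.
Choose $b$ points on which the $b$-dimensional space $wW^{t-1}$ restricts
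isomorphically, and let $F$ be the monic polynomial with these roots.
Then $P_{t\delta}=wW^{t-1}\oplus FP_{dh-1}$. Let $g_0$ be prime to $w$ and
of degree $(d-1)h$. Since $\delta\le h$, we have
$P_{dh-1}=g_0P_{h-1}\oplus wP_{(d-1)h-1}$. So $g=Fg_0$ and
$f_i=F\tau^{(i-1)h}$ satisfy \eqref{eq:dec}.

Fix general $f_i$ and $g$. In particular, $\deg g=e$ and $g$ is prime to
$wf_1$. Put $R=k[x_0,\dots,x_{d-1}]$ and
\[
 \Phi=gx_0+\sum_{i=1}^{d-1}wf_ix_i\in R[\tau].
\]
This polynomial is linear in the $x_i$ with coprime coefficients, hence
irreducible. Grade the domain $(R[\tau]/(\Phi))[1/w]$ by $\deg x_i=1$ and
$\deg\tau=0$. In it, put $z=x_0/w$ and
\[
 A=k[x_1,\dots,x_{d-1},\,zW].
\]
Then $A$ is a homogeneous domain containing $R$. It contains
$z^tP_{t\delta}$, so its fraction field contains $\tau$ and has degree
$e$ over that of $R$.

Since $g$ is prime to $w$, we have
$P_{(t+1)\delta}=wP_{t\delta}\oplus gP_{\delta-1}$. The relations
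$zw=x_0$ and $zg=-\sum_{i\ge1}f_ix_i$ then give $A_{t+1}=R_1A_t$. By
\eqref{eq:dec}, the $R$-module $A$ is therefore generated by the $b$
monomials of degree less than $t$ in $zw_1,\dots,zw_c$, together with the
elements
\[
 z^tg\tau^j,\quad z^twf_1\tau^j,\ \dots,\ z^twf_{d-1}\tau^j
 \qquad(0\le j<h).
\]
For each $j$, these $d$ elements satisfy the relation with coefficients
$x_0,\dots,x_{d-1}$. We obtain a graded surjection
\[
 F_0\oplus E_{d-1}(d-1-t)^h\longrightarrow A,
\]
where $F_0$ is free of rank $b$. The source is torsion-free of rank
$b+(d-1)h=e$, so this is an isomorphism.

Thus $e(A)=e$, $H^i_\fraM(A)=0$ for $i<d-1$, and $H^{d-1}_\fraM(A)$ has
length $h$ and lies in a single degree. By Theorem \ref{Crit}, $A$ is
Buchsbaum. Over $R$ it has $\binom{c+j-1}j$ generators in each degree
$j\le t$, and its first relations are in degree $q$. So it has
codimension $c$ and initial degree $q$. The formula $e=b+(d-1)h$ is
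equality in \eqref{eq:GY}.
\end{proof}

\subsection{The case $3\le q\le d$}
We construct domains with the same invariants as the Stanley--Reisner
rings coming from cyclic polytopes in \cite{TY} and
\cite[Example 5.11]{GY}. The variety consists of the sections of a rank
two bundle on an elliptic curve that have at least $c$ zeros.

\begin{proof}[Proof of Theorem \ref{Domain} for $3\le q\le d$]
Put $c=d-q+2\ge2$ and $n=c+d=2c+q-2$. On an elliptic curve $C$, take a
line bundle $\cP$ of degree $c-1$ and a rank two bundle $\cE$ of degree
$n$. We take $\cE$ stable if $n$ is odd, and a sum of two nonisomorphic
line bundles of degree $n/2$ if $n$ is even. The spaces
\[
 V=H^0(\cE),\qquad U=H^0(\cE\otimes\cP^{-1}),\qquad
 U'=H^0(\det\cE\otimes\cP^{-1})
\]
have dimensions $n$, $q$ and $q+c-1$. Let $\PP(V)$ be the space of lines
in $V$. The maps $x\wedge{-}\colon U\to U'$ form a matrix of linear forms
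on $\PP(V)$. Let $D$ be the scheme defined by its maximal minors. Let
$\widetilde D\subseteq\PP(V)\times\PP(U)$ be defined by the $q+c-1$
equations $x\wedge y=0$, and let $\pi$ be its first projection.

\emph{Step 1: dimensions.}
For $0\ne x\in V$, let $M_x\subseteq\cE$ be the line subbundle spanned by
$x$. The kernel of $x\wedge{-}$ is $H^0(M_x\otimes\cP^{-1})$. So $x\in D$
if and only if $M_x\cong\cP$ or $\deg M_x\ge c$.

Line subbundles of degree $m$ form a family of dimension at most $n-2m$.
For $m\ge c$, the locus $D_m=\{x\mid\deg M_x=m\}$ thus has dimension at
most $n-m-1$. Its preimage in $\widetilde D$ has dimension at most
$(n-m-1)+(m-c)=d-1$. All other points of $\widetilde D$ lie on
\[
 Z=\PP(H^0(\cP))\times\PP(U)\cong\PP^{c-2}\times\PP^{q-1},
\]
embedded in $\widetilde D$ by $(s,y)\mapsto(sy,y)$. This has dimension
$d-1$. Hence $\widetilde D$ is a complete intersection, and $D$ has
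codimension $c$.

The Koszul complex of $\widetilde D$ pushes forward to the
Eagon--Northcott resolution of $D$ \cite[\S6.1]{We}. So
$R\pi_*\cO_{\widetilde D}=\cO_D$. The coordinate ring $A_D$ is
Cohen--Macaulay with $q$-linear resolution and multiplicity $b+N$.

\emph{Step 2: the ring $A$.}
We have $\omega_{\widetilde D}=\cO(1-c,c-1)$. The bundles $\cO(1,0)$ and
$\cO(0,1)$ restrict to $\cO_Z(1,1)$ and $\cO_Z(0,1)$. In particular,
$\pi|_Z$ is finite. The annihilator $\cL\subseteq\cO_{\widetilde D}$ of
the ideal of $Z$ is
\[
 \cL\cong\omega_Z\otimes\omega_{\widetilde D}^{-1}\cong\cO_Z(0,-q).
\]
So $K=\bigoplus_jH^0(\cO_Z(j,j-q))$ is an ideal of $A_D$ that vanishes in
degrees less than $q$. Put $A=A_D/K$. It has dimension $d$, codimension
$c$ and initial degree $q$, and
\[
 e(A)=b+N-\binom{d-1}{q-1}.
\]

\emph{Step 3: local cohomology.}
For $i\le d-2$ we have $H^i_\fraM(A)\cong H^{i+1}_\fraM(K)$. By the
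K\"unneth formula this vanishes, except that it is $k$ when $i=q-1$ and
$c\ge3$. The module $H^{d-1}_\fraM(A)$ is the kernel of
$H^d_\fraM(K)\to H^d_\fraM(A_D)$. By Serre duality on $\widetilde D$, its
part of degree $-j$ is dual to the cokernel of the restriction map
\[
 H^0(\widetilde D,\cO(j+1-c,c-1))\to H^0(\cO_Z(j+1-c,j)).
\]
This map is onto for $j=c-1$. It is then onto for all $j\ge c-1$, because
$\pi_*\cO_Z(0,c-1)$ is $0$-regular by the K\"unneth formula. For $j<c-1$
the target is zero unless $c=2$ and $j=0$. In that case the target is
$k$, and the source is zero because $a(A_D)=q-1-d=-1$.

In all cases $h^{q-1}=1$ and the other $h^i$ vanish. So $A$ is Buchsbaum,
with $I(A)=\binom{d-1}{q-1}$ and $\sigma=\binom d{q-1}=N$. Hence
$e(A)+I(A)=b+\sigma$, and $A$ has minimal multiplicity of degree $q$.

\emph{Step 4: $A$ is a domain.}
A Buchsbaum ring of positive depth is unmixed, so the associated primes
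of $A$ are among the generic points of $D$. By Step 1, the only possible
components of $D$ are $\pi(Z)$ and $\overline{D_c}$. The set $D_c$ is
irreducible, being the image of an open subset of a
$\PP^{q-3}\times\PP^{c-1}$-bundle over $\operatorname{Pic}^c(C)$.

The bundle $\cE\otimes\cP^{-1}$ is semistable of slope $q/2>1$, hence
globally generated. So its general section vanishes nowhere, and
$M_x\cong\cP$ at a general point of $\pi(Z)$. At such a point, and at
points of $D_c$, the matrix has corank one, so $\pi$ is an isomorphism
nearby.

We check that $\widetilde D$ is smooth over a general point $x$ of either
locus. Put $M=M_x$ and $M'=\cE/M$. The differential of $x\wedge y$
factors as
\[
 V\oplus U\to H^0(M')\oplus H^0(M'\otimes\cP^{-1})
 \xrightarrow{(y,\,x)}H^0(M\otimes M'\otimes\cP^{-1}).
\]
If $M\cong\cP$, then $y$ vanishes nowhere and $H^1(M)=0$, so $V$ alone
maps onto the target. If $\deg M=c$, the first map is onto, because
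$H^1(M)=H^1(M\otimes\cP^{-1})=0$. For general $x$, the sections $x$ and
$y$ have no common zero. The second map then comes from a surjection of
sheaves whose kernel $M'\otimes M^{-1}$ has degree $q-2>0$. So it is onto
as well.

Thus $D$ is generically reduced, and $\cL=\cO_{\widetilde D}$ at the
generic point of $Z$. It follows that $A$ has just one associated prime,
that of $\overline{D_c}$, and is reduced there. So $A$ is a domain.
\end{proof}

Neither construction reaches the remaining pairs $(d,q)$.

\begin{quest}
Let $d\ge3$. Is there a $d$-dimensional Buchsbaum homogeneous domain over
an algebraically closed field with minimal multiplicity of degree $d+1$?
\end{quest}

\begin{thebibliography}{MNY}
\bibitem[Am]{Am} M. Amasaki, \emph{On the structure of arithmetically
Buchsbaum curves in $\PP^3_k$}, Publ. Res. Inst. Math. Sci. 20 (1984).
\bibitem[BE]{BE} E. Ballico and Ph. Ellia, \emph{The maximal rank
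conjecture for non-special curves in $\PP^n$}, Math. Z. 196 (1987).
\bibitem[Bi]{Bi} A. M. Bigatti, \emph{Upper bounds for the Betti numbers
of a given Hilbert function}, Comm. Algebra 21 (1993).
\bibitem[CM]{CM} G. Caviglia and S. Murai, \emph{Sharp upper bounds of the
Betti numbers for a given Hilbert polynomial}, arXiv:1010.0457.
\bibitem[Ch]{Ch} M.-C. Chang, \emph{Characterization of arithmetically
Buchsbaum subschemes of codimension $2$ in $\PP^n$}, J. Differential Geom.
31 (1990).
\bibitem[EG]{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and
minimal multiplicity}, J. Algebra 88 (1984).
\bibitem[ERV]{ERV} J. Elias, L. Robbiano and G. Valla, \emph{Number of
generators of ideals}, Nagoya Math. J. 123 (1991).
\bibitem[Go1]{Go1} S. Goto, \emph{On Buchsbaum rings}, J. Algebra 67 (1980).
\bibitem[Go2]{Go2} S. Goto, \emph{Buchsbaum rings of maximal embedding
dimension}, J. Algebra 76 (1982).
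\bibitem[Go3]{Go3} S. Goto, \emph{On the associated graded rings of
parameter ideals in Buchsbaum rings}, J. Algebra 85 (1983).
\bibitem[GY]{GY} S. Goto and K. Yoshida, \emph{Buchsbaum homogeneous
algebras with minimal multiplicity}, arXiv:math/0607415. Numbering refers
to this version.
\bibitem[Hi]{Hi} A. Hirschowitz, \emph{Sur la postulation g\'en\'erique des
courbes rationnelles}, Acta Math. 146 (1981).
\bibitem[Hu]{Hu} H. A. Hulett, \emph{Maximum Betti numbers of homogeneous
ideals with a given Hilbert function}, Comm. Algebra 21 (1993).
\bibitem[Hun]{Hun} C. Huneke, \emph{On the symmetric and Rees algebra of an
ideal generated by a $d$-sequence}, J. Algebra 62 (1980).
\bibitem[MQ]{MQ} L. Ma and P. H. Quy, \emph{A Buchsbaum theory for tight
closure}, arXiv:2108.02615.
\bibitem[MNY]{MNY} S. Murai, I. Novik and K. Yoshida, \emph{A duality in
Buchsbaum rings and triangulated manifolds}, arXiv:1602.06613.
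\bibitem[NS]{NS} I. Novik and E. Swartz, \emph{Socles of Buchsbaum modules,
complexes and posets}, arXiv:0711.0783.
\bibitem[Pa]{Pa} K. Pardue, \emph{Deformation classes of graded modules and
maximal Betti numbers}, Illinois J. Math. 40 (1996).
\bibitem[Sa]{Sa} K. Saloni, \emph{Buchsbaumness of the associated graded
rings of filtration}, arXiv:2003.10156.
\bibitem[SV]{SV} J. St\"uckrad and W. Vogel, \emph{Buchsbaum rings and
applications}, Springer, 1986.
\bibitem[TY]{TY} N. Terai and K. Yoshida, \emph{Buchsbaum Stanley--Reisner
rings with minimal multiplicity}, arXiv:math/0312470.
\bibitem[Tr]{Tr} N. V. Trung, \emph{Toward a theory of generalized
Cohen--Macaulay modules}, Nagoya Math. J. 102 (1986).
\bibitem[Va]{Va} G. Valla, \emph{On the Betti numbers of perfect ideals},
Compositio Math. 91 (1994).
\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and
syzygies}, Cambridge University Press, 2003.
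\bibitem[Ya]{Ya} K. Yamagishi, \emph{The associated graded modules of
Buchsbaum modules with respect to $\frm$-primary ideals in the
equi-$\mathbb I$-invariant case}, J. Algebra 225 (2000).
\end{thebibliography}
\end{document}
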